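\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tp}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\one}{\mathbf 1}
\newcommand{\prox}{\mathsf{prox}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\convd}{\stackrel{\mathrm d}{\to}}
\newcommand{\convP}{\stackrel{\P}{\to}}

\title{The Rescaled Chi-Square Limit of the Logistic\\ Likelihood Ratio Test Is \emph{Universal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a logistic regression with a number of covariates proportional to the sample size, twice the log-likelihood ratio for testing $k$ coefficients converges to $\alpha\chi^2_k$, with an explicit constant $\alpha$ in place of Wilks' value $1$. Sur, Chen and Cand\`es proved this for Gaussian covariates and conjectured that it persists for sub-Gaussian ones. Later extensions allow a signal but keep the Gaussian design.

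We prove the limit for designs with independent standardized entries whose squares are uniformly integrable. For i.i.d.\ entries this only asks for a finite variance. The model may contain a signal spread over many covariates, together with an intercept and finitely many strong covariates of arbitrary joint law. The result holds up to the threshold at which the maximum likelihood estimate ceases to exist. We show that this threshold is universal too, and that a single fit estimates $\alpha$ consistently. Under the global null, symmetric entries with four moments may also be mixed by an arbitrary invertible matrix.

All the results apply to probit regression and to misspecified links.
\end{abstract}

\section{Introduction}

Logistic models are routinely fitted to genotypes, indicators, counts and incomes. When such covariates are numerous, the p-values printed by standard software can be much too small. A correction is available, but its proof assumes normally distributed covariates. This paper asks whether the correction can be trusted without that assumption.

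\subsection{Binary regression}

We observe independent pairs $(x_i,y_i)\in\R^d\times\{\pm1\}$, $1\le i\le n$. The maximum likelihood estimate (MLE) $\hb$ minimizes
\begin{equation}\label{eq:ell}
\ell(\beta)=\sum_{i=1}^n\rho(a_i^\tp\beta),\qquad a_i:=-y_ix_i .
\end{equation}
The effective link $\rho$ is $\log(1+e^t)$ for logistic regression and $-\log\P\{N(0,1)>t\}$ for probit regression. For a set $S$ of $k$ coordinates, the log-likelihood ratio (LLR) is
\[
\Lambda_S=\inf_{\beta:\,\beta_S=0}\ell(\beta)-\inf_\beta\ell(\beta).
\]

\subsection{The likelihood-ratio test and the rescaled chi-square}

For fixed $d$ and a correct model, Wilks' theorem gives $2\Lambda_S\convd\chi^2_k$ under the null. Sur, Chen and Cand\`es \cite{SCC} found a different answer when $d/n\to\kappa\in(0,1/2)$. If the $x_i$ are centered Gaussian and all regression coefficients vanish, then
\begin{equation}\label{eq:SCC}
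2\Lambda_S\convd(\tau_*^2/b_*)\,\chi^2_k,
\end{equation}
where $(\tau_*,b_*)$ solves two scalar equations. They closed with two questions, one about nonzero coefficients and one about non-Gaussian covariates. The first was answered for Gaussian designs in \cite{SC,ZSC}.

\subsection{Is Gaussianity needed?}

Simulations with $\pm1$ covariates \cite[Section 3.1]{SCC} suggest that it is not. General universality theorems for empirical risk minimization do not settle the matter, for two reasons. They need a penalty or a constraint to control the estimator, whereas $\ell$ need not even have a minimizer. They also determine $\inf\ell$ only up to $o(n)$, whereas $\Lambda_S$ is a difference of order one between two such infima. We overcome both obstacles, and find that two moments suffice.

\section{Main results}

\subsection{Modelling assumptions}

Write $x_i=(w_i,z_i)\in\R^m\times\R^p$ and $\beta=(\beta^w,\beta^z)$, so that $d=m+p$. Indices $j\in[p]$ always refer to the second block. We assume the following throughout.
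\begin{itemize}
\item[(A1)] $m\ge0$ is fixed and $p/n\to\kappa\in(0,\infty)$.
\item[(A2)] The $w_i$ are i.i.d.\ copies of a fixed random vector $w$ with $\E ww^\tp$ finite and invertible.
\item[(A3)] The entries $z_{ij}$ are independent of one another and of the $w_i$. They have mean $0$ and variance $1$, and $\sup_{n,i,j}\E[z_{ij}^2\one\{|z_{ij}|>K\}]\to0$ as $K\to\infty$.
\item[(A4)] $\P(y_i=1\mid x_i)=\mu(\eta^\tp w_i+\theta^\tp z_i)$, where $\mu:\R\to(0,1)$ is Lipschitz, $\eta$ is fixed, $\|\theta\|\to\gamma\in[0,\infty)$ and $\|\theta\|_\infty\to0$.
\item[(A5)] $\rho\ge0$ is $C^2$ with $\rho'>0$, and $\rho''$ is positive, bounded and uniformly continuous.
\end{itemize}
The block $w$ can hold an intercept and any covariates with individually large effects. We do not require $\mu$ to be the link that corresponds to $\rho$. Condition (A5) covers the logistic and probit models and all the links admitted in \cite[Section 2.3.3]{SCC}.

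To describe the limits, let $G_0,G\sim N(0,1)$ and $w$ be independent. Draw $Y\in\{\pm1\}$ with $\P(Y=1\mid w,G_0,G)=\mu(\eta^\tp w+\gamma G_0)$, and put
\[
U=-Y\,(w,G_0)\in\R^{m+1}.
\]
The law of $U$ does not depend on the laws of the $z_{ij}$.

\subsection{When does the MLE exist?}

Define
\[
\kappa_c=\inf_{c\in\R^{m+1}}\E\,(c^\tp U+G)_+^2\ \le\ 1/2 .
\]
For $w\equiv1$ and logistic $\mu$, this is the threshold found by Cand\`es and Sur \cite{CS} for Gaussian designs.

\begin{theorem}\label{thm:exist}
\emph{(i)} If $\kappa<\kappa_c$, there is a constant $R_0$ such that, with probability tending to one, $\ell$ has a unique minimizer and $\|\hb\|\le R_0$.

\emph{(ii)} If $\kappa>\kappa_c$, then with probability tending to one $\ell$ has no minimizer.
\end{theorem}

\begin{remark}
The condition $\|\theta\|_\infty\to0$ cannot be dropped. Take logistic $\mu$, $m=0$ and $\gamma>0$. Then $\kappa_c<1/2$, since the function defining $\kappa_c$ has derivative $2\,\E U\,\E G_+\neq0$ at $c=0$. Now let $\theta=\gamma e_1$, and let the entries be i.i.d.\ and equal to zero with probability $1-\eps$. Theorem \ref{thm:exist} applies once the first covariate is moved into $w$. On $\{w=0\}$, the variable $c^\tp U+G$ is then centered normal with variance at least one. So the true threshold is at least $(1-\eps)/2$, which exceeds the Gaussian one for small $\eps$.
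\end{remark}

\subsection{The limiting distribution of the LLR}

\subsubsection{A system of equations}

For $b>0$ let $\prox_{b\rho}(t)=\arg\min_x\{b\rho(x)+(x-t)^2/2\}$ and
\[
\Psi(t;b)=b\rho'(\prox_{b\rho}(t))=t-\prox_{b\rho}(t).
\]
With $T=c^\tp U+\tau G$ and $\Psi'=\partial_t\Psi$, consider the equations
\begin{equation}\label{eq:system}
\E\,\Psi(T;b)^2=\kappa\tau^2,\qquad \E\,\Psi'(T;b)=\kappa,\qquad \E[U\Psi(T;b)]=0 .
\end{equation}

\begin{proposition}\label{prop:system}
If $\kappa<\kappa_c$, then \eqref{eq:system} has exactly one solution $(c_*,\tau_*,b_*)$ in $\R^{m+1}\times(0,\infty)^2$.
\end{proposition}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}

If $m=0$ and $\gamma=0$, then $U\sim N(0,1)$, $\kappa_c=1/2$ and $c_*=0$, and \eqref{eq:system} is the system behind \eqref{eq:SCC}.

\subsubsection{Main result}

Let $A$ be the matrix with rows $a_i^\tp$. For a diagonal matrix $D\succeq0$ with $A^\tp DA$ invertible, put
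\[
M_D=I-A(A^\tp DA)^{-1}A^\tp D,\qquad V_D=M_D^\tp DM_D=DM_D .
\]
From the fitted values $h=A\hb$, form
\begin{equation}\label{eq:fit}
r=\rho'(h),\qquad D=\operatorname{diag}(\rho''(h)),\qquad \hat\alpha=\|r\|^2/\tr V_D .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\kappa<\kappa_c$, and let $S=S(n)\subset[p]$ have fixed size $k$ and satisfy $\theta_S=0$. Then
\[
2\Lambda_S\convd\frac{\tau_*^2}{b_*}\chi^2_k,\qquad
\sqrt p\,\hb_S\convd N(0,\tau_*^2I_k),\qquad
\hat\alpha\convP\frac{\tau_*^2}{b_*}.
\]
In particular, $2\Lambda_S/\hat\alpha\convd\chi^2_k$.
\end{theorem}

The last statement gives asymptotically valid p-values without any knowledge of $\mu$, $\eta$, $\gamma$ or the covariate laws.

\subsubsection{Extensions to correlated covariates}

The statistics $\Lambda_S$ and $\hat\alpha$ depend on the covariates only through the column spaces of the full and reduced designs. Their limits therefore persist when the observed covariates are
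\[
B_1(w_i,z_{i,S^c})\quad\text{(untested)},\qquad B_2(w_i,z_{i,S^c})+B_3z_{i,S}\quad\text{(tested)},
\]
for any matrices with $B_1,B_3$ invertible. Every nondegenerate centered Gaussian design has this form, and a rotation of $z_{i,S^c}$ then makes the entries of $\theta_{S^c}$ equal. So Theorem \ref{thm:main} contains \cite[Theorem 1]{SCC} and the LLR limits of \cite{SC,ZSC}.

Arbitrary mixing leads to a general linear hypothesis. For $Q\in\R^{p\times k}$ of rank $k$, let $\Lambda(Q)=\inf_{Q^\tp\beta^z=0}\ell(\beta)-\inf\ell$.

\begin{theorem}\label{thm:cov}
Let $\kappa<\kappa_c$ and fix $k$. Suppose that the $z_{ij}$ are symmetric with uniformly bounded fourth moments, and that the $j$th row of $Q=Q(n)$ vanishes whenever $\theta_j\ne0$. Then $2\Lambda(Q)\convd(\tau_*^2/b_*)\chi^2_k$.
\end{theorem}

When $\theta=0$, every $Q$ is allowed. For such entries, \eqref{eq:SCC} thus holds with $x_i=\Sigma^{1/2}z_i$, for every $\Sigma\succ0$ and every $S$ of size $k$.

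\subsection{Proof architecture}

\paragraph{Step 1: the optimal value is universal.}
We first find the limit of the minimal average loss under a ridge penalty. We do this for a family of losses, and allow Gaussian noise to be added to the linear predictor (Section \ref{sec:value}). The dependence of the limit on the penalty bounds the norm of the ridge estimate. Local curvature then lets us remove the penalty (Section \ref{sec:bounded}).

\paragraph{Step 2: derivatives of the value determine the LLR.}
Given the reduced fit, the profile likelihood of the tested coefficients lies between two weighted least-squares problems. This yields $2\Lambda_S\approx\hat\alpha\chi_k^2$. The numerator of $\hat\alpha$ is obtained by differentiating the optimal value with respect to the loss. The denominator is obtained by differentiating it with respect to the variance of the added noise. Step 1 identifies both (Section \ref{sec:LLR}), so the two designs never have to be compared more accurately than $o(n)$.

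\subsection{Prior art}

The Gaussian theory began with \cite{SCC}. It was extended to nonzero signals in \cite{CS,SC}, and to signals with arbitrary covariance in \cite{ZSC}, where the case of a non-negligible intercept is left as a conjecture. Sterzinger \cite{St} treats an intercept for a penalized estimator under Gaussian design, and outlines a route to sub-Gaussian designs. Koriyama and Bellec \cite{KB} proved solvability of the Gaussian single-index system through a convex program in $L^2$. Proposition \ref{prop:system} adapts that idea to a vector $U$. The statistics $\|r\|^2$ and $\tr V_D$ appear in Bellec's observable adjustments for Gaussian designs \cite{Be}.

Beyond Gaussian designs, Montanari and Saeed \cite{MS} proved universality of the optimal value over parameter sets on which a central limit theorem holds. Han and Shen \cite{HS} treated regularized linear regression by means of $\ell_\infty$ bounds on the estimator. Section \ref{sec:value} adapts the methods of these two papers to two moments. Han \cite{Han} proved averaged universality for regularized logistic regression. He posed the plain MLE as an open problem, and identified $\ell_2$ control below the phase transition as the missing ingredient. Louart \cite{Lo} proves a central limit theorem for regularized estimators under a Poincar\'e inequality.

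On existence, Cover \cite{Co} settled the case of purely random labels, and \cite{MRSS} proves universality of the maximum margin in the separable phase for light-tailed features. Park and Lee \cite{PL}, in work on prediction error, consider existence and score limits for an unpenalized logistic fit with a fixed-dimensional signal block and independent null coordinates. That setting overlaps with the case $\theta=0$ of Theorem \ref{thm:exist}(i) and of our analysis of the fitted values. Finite-sample bounds up to constants are given in \cite{CLM} for the MLE and in \cite{CPZ} for the likelihood ratio of the full parameter vector.

We know of no earlier proof of the rescaled chi-square limit for designs with non-Gaussian independent entries. Our expansion around the reduced fit descends from El Karoui's leave-one-predictor-out method \cite{EK}, and Lemma \ref{lem:curv} is a two-moment version of the curvature condition of \cite{SCC}.

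\subsection{Notations}

The matrices $X,W,Z$ have rows $x_i^\tp,w_i^\tp,z_i^\tp$, and $X_I$ consists of the rows of $X$ indexed by $I$. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|X\|_{2\to1}=\sup_{\|\beta\|\le1}\|X\beta\|_1$. Scalar functions act entrywise on vectors. Positive constants $C,c_0,c_1,\dots$ do not depend on $n$, and $C,c_1$ may change from line to line. ``With high probability'' means with probability tending to one.

\section{Preliminaries}\label{sec:prelim}

If $\varphi\ge0$ has an $L$-Lipschitz derivative, then $\varphi(t-\varphi'(t)/L)\ge0$ gives
\begin{equation}\label{eq:sqrt}
\varphi'^2\le2L\varphi,\qquad\text{and so $\sqrt\varphi$ is Lipschitz.}
\end{equation}
We use three standard facts.
\begin{itemize}
\item \emph{Weak law.} An average of $n$ martingale differences taken from a uniformly integrable (u.i.) family tends to zero in $L^1$.
\item \emph{Convexity lemma} \cite{Po}. Random convex functions on $\R^k$ that converge pointwise in probability to a finite deterministic function do so uniformly on compact sets.
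\item \emph{Lata{\l}a's bound} \cite{La}. An $n\times p$ matrix with independent centered entries and uniformly bounded fourth moments has expected norm $O(\sqrt{n+p})$.
\end{itemize}
The next three lemmas are proved in Appendix \ref{app:matrix}. The second replaces the bound $\|X\|=O_\P(\sqrt n)$, which can fail under (A3).

\begin{lemma}\label{lem:forms}
Let $\zeta$ range over all sums $\sum_{ij}t_{ij}z_{ij}$ with $\sum t_{ij}^2=1$, for all $n$. Then
\[
\upsilon(K):=\sup_\zeta\E[\zeta^2\one\{|\zeta|>K\}]\to0\quad\text{as }K\to\infty,
\]
and $\zeta\convd N(0,1)$ along any sequence with $\max|t_{ij}|\to0$. The families $\{(x_i^\tp\beta)^2:\|\beta\|\le1\}$ and $\{\omega_i\}$ are u.i., where $\omega_i:=1+\|x_i\|^2/n$.
\end{lemma}

\begin{lemma}\label{lem:21}
Both $\|X\|_{2\to1}$ and $\|Z^\tp\|_{2\to1}$ are $O_\P(n)$. If $\delta_n\to0$, then $\max_{|I|\le\delta_nn}\|X_I\|_{2\to1}=o_\P(n)$.
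\end{lemma}

\begin{lemma}\label{lem:spread}
For each $\eps_0>0$ there is $c_0>0$ such that, for large $n$, the following hold with probability at least $1-\eps_0$.
\begin{itemize}
\item[(i)] If $\kappa\le1/2$, every unit $\beta\in\R^d$ has $|x_i^\tp\beta|\ge c_0$ for at least $c_0n$ indices $i$.
\item[(ii)] Every $v\in\R^n$ with $Z^\tp v=0$ satisfies $\|v\|_1\ge c_0\sqrt n\|v\|$.
\end{itemize}
\end{lemma}

For $\kappa\le1/2$, let $\cE_n$ be the event that $\|X\|_{2\to1}\le C_0n$ and that the conclusion of Lemma \ref{lem:spread}(i) holds. By choosing $C_0$ and $c_0$, we can make $\liminf\P(\cE_n)$ as close to one as we like. It is therefore enough to prove limits on $\cE_n$, with constants that depend on $C_0$ and $c_0$.

\begin{lemma}[Curvature]\label{lem:curv}
For every $R$ there are $B,c_1>0$ such that, on $\cE_n$,
\begin{equation}\label{eq:curv}
\sum_{i:\,|h_i|\le B}a_ia_i^\tp\succeq c_1nI\qquad\text{for all $h\in\R^n$ with }\|h\|_1\le(C_0+1)Rn .
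\end{equation}
Hence, with a smaller $c_1$, the Hessian of $\beta\mapsto\sum_i\rho(a_i^\tp\beta+u_i)$ is at least $c_1nI$ whenever $\|\beta\|\le R$ and $\|u\|\le R\sqrt n$.
\end{lemma}
\begin{proof}
With $B=2(C_0+1)R/c_0$, at most $c_0n/2$ indices have $|h_i|>B$. This gives \eqref{eq:curv} with $c_1=c_0^3/2$. Now take $h=A\beta+u$ and use $\min_{[-B,B]}\rho''>0$.
\end{proof}

We use curvature in two ways. Let $f$ be convex and $C^2$, with Hessian at least $c_1nI$ on the unit ball around $\beta^\circ$. If $\beta^\circ$ minimizes $f$, then
\begin{equation}\label{eq:growth}
f(\beta)-f(\beta^\circ)\ge\tfrac12c_1n\min\{\|\beta-\beta^\circ\|^2,1\}\quad\text{for all }\beta.
\end{equation}
If only $\|\nabla f(\beta^\circ)\|<c_1n/2$, then $f>f(\beta^\circ)$ on the boundary of that ball. So $f$ has a unique minimizer $\beta^\star$, and
\begin{equation}\label{eq:newton}
\|\beta^\star-\beta^\circ\|\le\frac{\|\nabla f(\beta^\circ)\|}{c_1n},\qquad
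f(\beta^\circ)-f(\beta^\star)\le\frac{\|\nabla f(\beta^\circ)\|^2}{2c_1n}.
\end{equation}

\section{Asymptotic value of the penalized likelihood}\label{sec:value}

Let $\varphi$ be nonnegative, nondecreasing and convex, with Lipschitz derivative. Let $g\sim N(0,I_n)$ be independent of the data. For $s,\lambda\ge0$ define
\[
O_n(\beta)=\frac1n\sum_{i=1}^n\varphi(a_i^\tp\beta+sg_i)+\frac\lambda2\|\beta\|^2,\qquad F_n(\varphi,s,\lambda)=\inf_\beta O_n(\beta).
\]
For $T\in L^2$ and $x\ge0$, let $J_\varphi(T;x)=\inf\{\E\varphi(T-v):\|v\|_{L^2}\le x\}$. Replacing $v$ by $\E[v\mid T]$ shows that this depends on $T$ only through its law. Put
\[
F(\varphi,s,\lambda)=\inf_{c,\ \sigma\ge0}\Big\{J_\varphi\big(c^\tp U+\sqrt{\sigma^2+s^2}\,G;\ \sigma\sqrt\kappa\big)+\frac\lambda2(\|c\|^2+\sigma^2)\Big\}.
\]

\begin{theorem}\label{thm:value}
For every $\kappa>0$, $s\ge0$ and $\lambda>0$, we have $F_n(\varphi,s,\lambda)\convP F(\varphi,s,\lambda)$.
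\end{theorem}

The proof occupies the rest of this section. Fix $R$ with $\lambda R^2/2>\E\varphi(sG)+1$. By comparison with $\beta=0$, with high probability the minimizer of $O_n$ has norm at most $R$, whatever the labels are. Likewise the infimum defining $F$ can be restricted to $\|c\|^2+\sigma^2\le R^2$.

Let $\varphi_K\le\varphi$ agree with $\varphi$ on $(-\infty,K]$ and continue along the tangent at $K$. Then
\begin{align}
\big|J_\varphi(T;x)^{1/2}-J_\varphi(T';x')^{1/2}\big|&\le C(\|T-T'\|_{L^2}+|x-x'|),\label{eq:Jlip}\\
0\le J_\varphi(T;x)-J_{\varphi_K}(T;x)&\le C\,\E(T-K)_+^2.\label{eq:JK}
\end{align}
The first bound follows from \eqref{eq:sqrt} on rescaling $v$. The second holds because, by monotonicity, one may take $v\ge0$.

\subsection{The Gaussian design}\label{sec:gauss}

Let $e=\theta/\|\theta\|$ if $\gamma>0$, and $e=p^{-1/2}(1,\dots,1)$ otherwise. Then $\|e\|_\infty\to0$ and $\|\theta-\gamma e\|\to0$. The \emph{Gaussian model} has $z_i\sim N(0,I_p)$ and $\gamma e$ in place of $\theta$. In an orthonormal basis of $\R^p$ starting with $e$, it has $A=[\mathbf U,\Gamma]$. The rows $U_i$ of $\mathbf U$ are i.i.d.\ copies of $U$, and $\Gamma$ is an independent standard Gaussian matrix. Split $\beta=(c,\beta')$ accordingly. The law of the minimizing $\beta'$ is rotation invariant. Hence, in the original basis, the minimizer satisfies $\|\beta^z\|_\infty\convP0$.

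We use the convex Gaussian min--max theorem \cite[Theorem 3]{TOH}. Let $\chi$ be continuous and convex--concave on a product of compact convex sets, and let $g',g''$ be independent standard Gaussian vectors. Optimizing over those sets, put
\[
P=\min_{\beta'}\max_v\{v^\tp\Gamma\beta'+\chi(\beta',v)\},\qquad
P'=\min_{\beta'}\max_v\{\|\beta'\|v^\tp g'+\|v\|\beta'^\tp g''+\chi(\beta',v)\}.
\]
The theorem states that $\P(P<t)\le2\P(P'\le t)$ and $\P(P>t)\le2\P(P'\ge t)$ for all $t$.

Fix $c$, condition on $(\mathbf U,g)$, and first take the loss to be $\varphi_K$. We have $\varphi_K(t)=\max_{0\le v\le\varphi'(K)}\{vt-\varphi^*(v)\}$, and the conjugate $\varphi^*$ is finite and continuous on this interval. Thus $P=n\min_{\|\beta'\|\le R}O_n(c,\beta')$ has the required form. In $P'$, among vectors of norm $\sigma$, the choice $\beta'=-\sigma g''/\|g''\|$ is best for all $v$ at once. Write $-\sigma\|g''\|\|v\|$ as the minimum of $-v^\tp u$ over $\|u\|\le\sigma\|g''\|$, and exchange this minimum with the maximum over $v$. This gives
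\[
\frac{P'}n=\min_{0\le\sigma\le R}\Big\{J_{\varphi_K}\big(T_n;\sigma\|g''\|/\sqrt n\big)+\frac\lambda2(\|c\|^2+\sigma^2)\Big\},
\]
where $T_n$ has the empirical law of $c^\tp U_i+\sigma g_i'+sg_i$. For each $n$ and each realization, both problems evaluate the loss only on a bounded interval. Letting $K\to\infty$, the comparison inequalities therefore hold for $\varphi$ itself.

The empirical law of $(U_i,g'_i,g_i)$ converges in probability in the $2$-Wasserstein distance, and $\|g''\|^2/n\convP\kappa$. By \eqref{eq:Jlip}, the expression in braces converges, uniformly in $\sigma\le R$, to the one defining $F$. So $P'/n$ and $P/n$ converge to its minimum over $\sigma\le R$. Finally, $P$ is convex in $c$, so the convergence is uniform on $\|c\|\le R$. This proves Theorem \ref{thm:value} for the Gaussian model.

\subsection{Exchanging the observations}

Fix $\delta>0$ and a sequence $\delta_n\to0$. Let
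\[
\cN=\{\beta\in(\delta/\sqrt d)\mathbb Z^d:\ \|\beta\|\le R+\delta,\ \|\beta^z\|_\infty\le\delta_n+\delta/\sqrt d\},\qquad m_n=\min_{\cN}O_n .
\]
Comparing volumes gives $\log|\cN|\le C_\delta n$. Suppose $\|\beta\|\le R$ and $\|\beta^z\|_\infty\le\delta_n$. Following \cite{Li}, round each coordinate of $\beta$ to an adjacent lattice value, independently and without bias. The result lies in $\cN$, and the mean of $O_n$ increases by at most $C\delta^2(1+\|X\|_F^2/(nd))$. Since $\|X\|_F^2/(nd)\convP1$, with high probability
\begin{equation}\label{eq:round}
F_n\le m_n\le\min\{O_n(\beta):\|\beta\|\le R,\ \|\beta^z\|_\infty\le\delta_n\}+C\delta^2 .
\end{equation}

\begin{lemma}\label{lem:swap}
If $m_n^{G}$ denotes $m_n$ in the Gaussian model, then $m_n-m_n^G\convP0$.
\end{lemma}
\begin{proof}
For $B>0$ let $P_n=-(nB)^{-1}\log\sum_{\beta\in\cN}e^{-nBO_n(\beta)}$. Since $|P_n-m_n|\le C_\delta/B$, it suffices to compare the values of $P_n$ for fixed $B$. Allow each observation to come from either model. Then $nP_n$ is the sum of a term not involving $(a_i,g_i)$ and of
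\[
\Delta_i=-B^{-1}\log\Pi_i,\qquad \Pi_i=\int e^{-B\varphi(a_i^\tp\beta+sg_i)}\,\pi_i(d\beta),
\]
where $\pi_i$ is a probability measure on $\cN$ independent of $(a_i,g_i)$. By Jensen's inequality, $0\le\Delta_i\le\int\varphi(a_i^\tp\beta+sg_i)\,d\pi_i$. So the $\Delta_i$ are u.i.\ by Lemma \ref{lem:forms}. Reveal the observations in order. The $i$th martingale difference of $nP_n$ equals that of $\Delta_i$, so the weak law gives $P_n-\E P_n\convP0$ in both models.

It remains to show that changing the model of observation $i$ alters $\E\Delta_i$ by $o(1)$, uniformly in $i$ and $\pi_i$. For an integer $q$ and given $\pi_i$, the moment $\E\Pi_i^q$ is an average over $\beta_1,\dots,\beta_q\in\cN$ of
\[
\E\prod_{l\le q}e^{-B\varphi(a_i^\tp\beta_l+sg_i)} .
\]
After summing over $y_i$, this is the mean of a bounded continuous function of $w_i$, $g_i$, the $\beta^w_l$, and $(z_i^\tp\theta,z_i^\tp\beta_1^z,\dots,z_i^\tp\beta_q^z)$. Take any subsequence along which the $\beta_l^w$ and the Gram matrix of $\theta,\beta_1^z,\dots,\beta_q^z$ converge. By Lemma \ref{lem:forms} and the Cram\'er--Wold device, the mean has the same limit in both models. Hence each moment of $\Pi_i\in(0,1]$ changes by $o(1)$, uniformly. By polynomial approximation, so does $\E\min\{\Delta_i,K\}$ for each $K$. Uniform integrability removes the truncation.
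\end{proof}

\subsection{The minimizer has no large coordinate}

\begin{lemma}\label{lem:deloc}
If $\varphi$ is also Lipschitz, the minimizer $\bar\beta$ of $O_n$ satisfies $\|\bar\beta^z\|_\infty\convP0$.
\end{lemma}
\begin{proof}
Generate the labels by comparing independent uniform variables with $\mu(\eta^\tp w_i+\theta^\tp z_i)$. Let $y^{(j)}$ be the labels obtained from the same uniform variables when $\theta_j$ is replaced by zero. Each label changes with probability at most $C\|\theta\|_\infty$, independently over $i$. By Hoeffding's inequality, with high probability every $y^{(j)}$ differs from $y$ in at most $(C\|\theta\|_\infty+n^{-1/4})n$ places. By Lemma \ref{lem:21}, the corresponding objectives $O_n^{(j)}$ differ from $O_n$ by $o_\P(1)$, uniformly in $j$ and in $\|\beta\|\le R$. By strong convexity, their minimizers satisfy $\max_j\|\bar\beta^{(j)}-\bar\beta\|\convP0$.

Now minimize $O_n^{(j)}$ subject to $\beta_j=0$. This problem does not involve the column $Z_{\cdot j}$. At its solution, only the $j$th entry of the gradient can be nonzero. That entry equals $v^\tp Z_{\cdot j}/n$, where $v$ is independent of $Z_{\cdot j}$ and $\|v\|\le C\sqrt n$. Hence $|\bar\beta^{(j)}_j|\le|v^\tp Z_{\cdot j}|/(\lambda n)$, and
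\[
\P(|\bar\beta_j^{(j)}|>\eps)\le\frac{C^2}{\eps^2\lambda^2n}\,\upsilon(\eps\lambda\sqrt n/C)=o(1/n).
\]
A union bound over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $\delta_n\to0$ slowly enough. Section \ref{sec:gauss} and \eqref{eq:round} give $F-o_\P(1)\le m_n^G\le F+C\delta^2+o_\P(1)$. By Lemma \ref{lem:swap}, the same bounds hold for $m_n$. As $\delta$ is arbitrary, $F_n\le F+o_\P(1)$. For Lipschitz $\varphi$, Lemma \ref{lem:deloc} and \eqref{eq:round} give $F_n\ge m_n-C\delta^2$ with high probability, and hence the matching lower bound. In general, $F_n(\varphi,s,\lambda)\ge F_n(\varphi_K,s,\lambda)\convP F(\varphi_K,s,\lambda)$. By \eqref{eq:JK}, this limit tends to $F(\varphi,s,\lambda)$ as $K\to\infty$.
\end{proof}

\section{When is the MLE bounded?}\label{sec:bounded}

\subsection{Below the threshold}

Let $\kappa<\kappa_c$ and $\psi\in C_c^\infty(\R)$. For small $|\eps|$, the loss $\rho_\eps=\rho+\eps\psi$ satisfies (A5). Put $H_*=\prox_{b_*\rho}(c_*^\tp U+\tau_*G)$.

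\begin{lemma}\label{lem:expand}
For small $|\eps|$ and $s$, the infimum defining $F(\rho_\eps,s,0)$ is attained in a fixed ball $\|c\|^2+\sigma^2\le R^2$. Moreover
\[
F(\rho_\eps,s,0)=\E\rho(H_*)+\eps\,\E\psi(H_*)+\frac{\kappa s^2}{2b_*}+o(|\eps|+s^2).
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}

The case $\eps=s=0$ of the next result is Theorem \ref{thm:exist}(i).

\begin{proposition}\label{prop:unpen}
For small fixed $|\eps|$ and $s$, we have $F_n(\rho_\eps,s,0)\convP F(\rho_\eps,s,0)$. With high probability, the infimum defining $F_n(\rho_\eps,s,0)$ is attained at a unique point, of norm at most $R_0=2R+1$.
\end{proposition}
\begin{proof}
We suppress the first two arguments. Lemma \ref{lem:expand} gives $F(0)\le F(\lambda)\le F(0)+\lambda R^2/2$. Let $\beta_\lambda$ be the minimizer for a fixed $\lambda>0$. Using it as a competitor at level $\lambda/2$, Theorem \ref{thm:value} gives
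\[
\|\beta_\lambda\|^2\le\frac4\lambda\{F_n(\lambda)-F_n(\lambda/2)\}\convP\frac4\lambda\{F(\lambda)-F(\lambda/2)\}\le2R^2 .
\]
So $\|\beta_\lambda\|\le2R$ with high probability. The unpenalized sum $\sum_i\rho_\eps(a_i^\tp\beta+sg_i)$ has gradient $-n\lambda\beta_\lambda$ at $\beta_\lambda$. On $\cE_n\cap\{\|g\|\le2\sqrt n\}$, its Hessian is at least $c_1nI$ on $\|\beta\|\le R_0$, and $c_1$ does not depend on $\lambda$. For $\lambda<c_1/(4R)$, \eqref{eq:newton} provides a unique minimizer, of norm at most $R_0$. Then $0\le F_n(\lambda)-F_n(0)\le\lambda R_0^2/2$. Let $n\to\infty$ and then $\lambda\to0$.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{thm:exist}(ii)]
Choose $c$ such that $T=c^\tp U+G$ has $\|T_+\|_{L^2}<\sqrt\kappa$. For large $\sigma$, the variable $v=(1+\sigma T)_+$ satisfies $\|v\|_{L^2}\le\sigma\sqrt\kappa$ and $\sigma T-v\le-1$. With $\varphi(t)=(1+t)_+^2$, this gives $F(\varphi,0,\lambda)\le C\lambda$. Theorem \ref{thm:value} and $\lambda\to0$ then yield $\inf_\beta\|(\one+A\beta)_+\|=o_\P(\sqrt n)$.

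If $\ell$ has a minimizer $\hb$, then $r=\rho'(A\hb)$ has positive entries and $A^\tp r=0$. For every $\beta$,
\[
\|r\|_1=r^\tp(\one+A\beta)\le\|r\|\,\|(\one+A\beta)_+\| .
\]
The vector $(y_ir_i)_i$ lies in the kernel of $Z^\tp$. By Lemma \ref{lem:spread}(ii), the probability of this situation tends to zero.
\end{proof}

\section{Likelihood ratio analysis}\label{sec:LLR}

In this section $\kappa<\kappa_c$, and we include in $\cE_n$ the event that $\hb$ exists and $\|\hb\|\le R_0$. Recall $h,r,D$ from \eqref{eq:fit}, and define
\[
\Phi(u)=\inf_\beta\sum_i\rho(a_i^\tp\beta+u_i),\qquad u\in\R^n .
\]

\subsection{Weighted least squares}

For any weights $D=\operatorname{diag}(d_i)$, the vector $M_Du$ is the residual in the problem
\begin{equation}\label{eq:wls}
u^\tp V_Du=\min_\beta\sum_id_i(a_i^\tp\beta+u_i)^2 .
\end{equation}
In particular, $0\preceq V_D\preceq D$.

\begin{lemma}\label{lem:wls}
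Let $D,D'$ be diagonal with entries in $[0,L]$, and let $A^\tp DA$ and $A^\tp D'A$ be at least $c_1nI$. Then, with $C=C(L,c_1)$,
\[
\|M_D^\tp e_i\|^2\le C\omega_i,\qquad |\tr V_D-\tr V_{D'}|\le C\sum_i|d_i-d_i'|\,\omega_i .
\]
\end{lemma}
\begin{proof}
We have $M_D^\tp e_i=e_i-DA(A^\tp DA)^{-1}a_i$. The last vector has squared norm at most $La_i^\tp(A^\tp DA)^{-1}a_i\le L\|x_i\|^2/(c_1n)$. Next, \eqref{eq:wls} gives $V_{D'}\preceq M_D^\tp D'M_D$. Hence $\tr V_{D'}-\tr V_D\le\sum_i(d'_i-d_i)\|M_D^\tp e_i\|^2$. Now exchange $D$ and $D'$.
\end{proof}

\subsection{The scaling factor}

\begin{proposition}\label{prop:alpha}
We have $\|r\|^2/n\convP\kappa\tau_*^2/b_*^2$, $\ \|r\|_\infty/\sqrt n\convP0$ and $\ \tr V_D/n\convP\kappa/b_*$. In particular, $\hat\alpha\convP\tau_*^2/b_*$.
\end{proposition}
\begin{proof}
\emph{The residuals.} Using $\hb$ as a competitor gives
\[
F_n(\rho_\eps,0,0)\le F_n(\rho,0,0)+\frac\eps n\sum_i\psi(h_i).
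\]
Apply Proposition \ref{prop:unpen} and Lemma \ref{lem:expand} with both signs of $\eps$. This yields $n^{-1}\sum_i\psi(h_i)\convP\E\psi(H_*)$, so the empirical law of the $h_i$ converges weakly in probability to the law of $H_*$. Also $n^{-1}\sum_i\rho(h_i)\convP\E\rho(H_*)$. Therefore $n^{-1}\sum_i\rho(h_i)\one\{|h_i|>K\}$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. By \eqref{eq:sqrt}, the same holds with $r_i^2$ in place of $\rho(h_i)$. Hence $\|r\|_\infty^2/n\convP0$ and $\|r\|^2/n\convP\E\rho'(H_*)^2$. By \eqref{eq:system}, this limit equals $\kappa\tau_*^2/b_*^2$.

\emph{The trace.} On $\cE_n$, the function $\ell$ is coercive and $A$ has full column rank. By \eqref{eq:sqrt},
\begin{equation}\label{eq:offset}
\Big|\Big(\sum_i\rho(a_i^\tp\beta+u_i)\Big)^{1/2}-\ell(\beta)^{1/2}\Big|\le C\|u\| .
\end{equation}
So for every $u$, the infimum $\Phi(u)$ is attained at a unique $\beta(u)$. Put $h(u)=A\beta(u)+u$ and $D(u)=\operatorname{diag}(\rho''(h(u)))$. By the implicit function theorem, $\Phi$ is $C^2$, with $\nabla\Phi(u)=\rho'(h(u))$ and bounded Hessian $\nabla^2\Phi(u)=V_{D(u)}$. Gaussian integration by parts in $g$ gives
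\begin{equation}\label{eq:heat}
\E_g\Phi(sg)-\Phi(0)=\int_0^st\,\E_g\tr V_{D(tg)}\,dt .
\end{equation}
The variables $\Phi(sg)/n=F_n(\rho,s,0)$ lie between $0$ and $n^{-1}\sum_i\rho(sg_i)$, so their convergence in Proposition \ref{prop:unpen} also holds in $L^1$. By Lemma \ref{lem:expand}, the left side of \eqref{eq:heat} divided by $n$ therefore converges in probability to $\kappa s^2/(2b_*)+o(s^2)$.

For the right side, let $\|u\|\le2s\sqrt n$ with $s$ small. Using \eqref{eq:offset} twice, together with $\ell(\hb)\le n\rho(0)$, we get $\ell(\beta(u))\le\ell(\hb)+Csn$. Then \eqref{eq:growth} gives $\|\beta(u)-\hb\|\le C\sqrt s$, and so $\|h(u)-h\|_1\le C\sqrt s\,n$. By (A5), for every $\delta>0$ we have $|\rho''(x)-\rho''(x')|\le\delta+C_\delta|x-x'|$. Lemmas \ref{lem:curv} and \ref{lem:wls} now show that, for every $K$,
\[
\frac1n|\tr V_{D(u)}-\tr V_D|\le CK(\delta+C_\delta\sqrt s)+\frac Cn\sum_i\omega_i\one\{\omega_i>K\}.
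\]
The event $\|g\|>2\sqrt n$ contributes $o(n)$ to \eqref{eq:heat}. Divide \eqref{eq:heat} by $ns^2/2$, and let $n\to\infty$, $s\to0$, $\delta\to0$ and $K\to\infty$, in this order. As the $\omega_i$ are u.i., we obtain $\tr V_D/n\convP\kappa/b_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

The claim on $\hat\alpha$ is part of Proposition \ref{prop:alpha}. Since $\theta_S=0$, the model without the columns in $S$ satisfies (A1)--(A5) with the same limits. In this subsection, $A,h,r,D,\Phi,\omega_i$ and $\cE_n$ refer to that reduced model, and $\mathcal F$ is the $\sigma$-field generated by its data. Let $\Xi=(-y_iz_{ij})_{i\le n,\,j\in S}$. The $z_{ij}$ with $j\in S$ are independent of $\mathcal F$, so Lemma \ref{lem:forms} applies conditionally to linear forms in $\Xi$.

The function $q_n(t)=\Phi(\Xi t/\sqrt n)-\Phi(0)$ is convex on $\R^k$. Its minimum is $-\Lambda_S$, attained at $\sqrt n\,\hb_S$. By Proposition \ref{prop:alpha} and Lemma \ref{lem:forms},
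\begin{equation}\label{eq:score}
N_n:=\Xi^\tp r/\sqrt n\convd N\big(0,(\kappa\tau_*^2/b_*^2)I_k\big).
\end{equation}
We claim that, for each fixed $t$,
\begin{equation}\label{eq:LAN}
q_n(t)=t^\tp N_n+\frac{\kappa}{2b_*}\|t\|^2+o_\P(1).
\end{equation}
Granting this, the convexity lemma makes \eqref{eq:LAN} uniform on compact sets. As $N_n$ is tight and $q_n$ is convex, it follows that
\[
\sqrt n\,\hb_S=-\frac{b_*}\kappa N_n+o_\P(1),\qquad 2\Lambda_S=\frac{b_*}\kappa\|N_n\|^2+o_\P(1).
\]
Together with \eqref{eq:score}, this is the theorem.

To prove \eqref{eq:LAN}, put $u=\Xi t/\sqrt n$. Let $D'$ be any bounded $\mathcal F$-measurable weights with $A^\tp D'A\succeq c_1nI$ on $\cE_n$. We first show that, on $\cE_n$,
\begin{equation}\label{eq:two}
\|M_{D'}u\|_\infty\convP0,\qquad u^\tp V_{D'}u-\|t\|^2\tr V_{D'}/n\convP0 .
\end{equation}
By Lemma \ref{lem:wls}, the $i$th entry of $M_{D'}u$ has conditional variance $\sigma_i^2\le C\omega_i/n$. Uniform integrability of the $\omega_i$ gives $\sum\sigma_i^2=O_\P(1)$ and $\max\sigma_i\convP0$. Hence
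\[
\P(\|M_{D'}u\|_\infty>\delta\mid\mathcal F)\le\delta^{-2}\,\upsilon\big(\delta/\max_i\sigma_i\big)\sum_i\sigma_i^2\convP0 .
\]
The off-diagonal part of the quadratic form has conditional mean zero and variance at most $C\|V_{D'}\|_F^2/n^2=O(1/n)$. The weak law handles the diagonal part. This proves \eqref{eq:two}.

Let $B_i(x)=\rho(h_i+x)-\rho(h_i)-r_ix$. Since $A^\tp r=0$,
\begin{equation}\label{eq:breg}
q_n(t)-t^\tp N_n=\min_\beta\sum_iB_i(a_i^\tp\beta+u_i).
\end{equation}
Fix a small $\eps>0$, and choose $\delta$ so that $\rho''$ varies by at most $\eps$ over distances up to $\delta$. Put $d_i^+=d_i+\eps$ and $d_i^-=(d_i-\eps)_+$. Let $\mathsf H$ be the Huber function, defined by $\mathsf H(0)=\mathsf H'(0)=0$ and $\mathsf H''=\one_{[-\delta,\delta]}$. Comparing second derivatives,
\[
B_i(x)\ge d_i^-\mathsf H(x)\quad\text{for all }x,\qquad B_i(x)\le d_i^+x^2/2\quad\text{for }|x|\le\delta .
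\]
By \eqref{eq:curv}, both $A^\tp D^\pm A$ are at least $c_1nI$, with $c_1$ independent of small $\eps$. By \eqref{eq:two}, we may thus assume that both residuals $M_{D^\pm}u$ have all entries in $[-\delta,\delta]$. The least-squares solution for $D^-$ is then a critical point of the convex function $\sum_id_i^-\mathsf H(a_i^\tp\beta+u_i)$, and hence a global minimizer. The solution for $D^+$ can be used as a competitor in \eqref{eq:breg}. Therefore
\[
\tfrac12u^\tp V_{D^-}u\ \le\ q_n(t)-t^\tp N_n\ \le\ \tfrac12u^\tp V_{D^+}u .
\]
By \eqref{eq:two}, Lemma \ref{lem:wls} and Proposition \ref{prop:alpha}, both bounds are within $C\eps\,n^{-1}\sum_i\omega_i+o_\P(1)$ of $\kappa\|t\|^2/(2b_*)$. Letting $\eps\to0$ proves \eqref{eq:LAN}. \qed

\medskip
Theorem \ref{thm:cov} is deduced from this analysis in Appendix \ref{app:cov}.

\section{Discussion}

For independent covariates, the rescaled chi-square and the existence threshold depend on the weak covariates only through their first two moments. The laws of the finitely many strong covariates enter through $U$, and $\hat\alpha$ accounts for them automatically. Two questions are not settled here.
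\begin{itemize}
\item Under arbitrary mixing, Theorem \ref{thm:cov} needs symmetric entries with four moments and a hypothesis involving only factors that carry no signal. We do not know how far these conditions can be relaxed.
\item Our arguments give no rate of convergence. Rates would be needed to let $k$ grow at a prescribed speed, to let $\kappa$ approach $\kappa_c$, or to justify p-values of order $1/p$.
\end{itemize}

\appendix

\section{Proofs for Section \ref{sec:prelim}}\label{app:matrix}

Write $Z=Z'+Z''$, where $z'_{ij}$ is $z_{ij}\one\{|z_{ij}|\le K\}$ minus its mean. The $z''_{ij}$ are independent and centered, with variances at most some $\sigma_K^2$ that tends to zero as $K\to\infty$.

\subsection{Proof of Lemma \ref{lem:forms}}
A normalized linear form in $Z'$ has fourth moment at most $3+4K^2$. The same form in $Z''$ has second moment at most $\sigma_K^2$. This gives $\upsilon\to0$. The normal limit is Lindeberg's theorem. The remaining claims follow because $\E\|w\|^2<\infty$ and convex combinations of a u.i.\ family are u.i. \qed

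\subsection{Proof of Lemma \ref{lem:21}}
The use of this norm under two moments follows \cite{RT}. Let $v_1,\dots,v_N\in\R^{N'}$ be independent with $\E v_iv_i^\tp\preceq\sigma^2I$. Symmetrization and the contraction principle give, with independent random signs $\eps_i$,
\[
\E\sup_{\|\beta\|\le1}\sum_i|v_i^\tp\beta|\le N\sigma+2\,\E\Big\|\sum_i\eps_iv_i\Big\|\le\sigma(N+2\sqrt{NN'}).
\]
This proves the first claim, and also $\E\|Z''\|_{2\to1}\le C\sigma_Kn$. For $|I|\le\delta_nn$,
\[
\|X_I\|_{2\to1}\le\sqrt{\delta_nn}\,(\|W\|+\|Z'\|)+\|Z''\|_{2\to1}.
\]
For fixed $K$, we have $\|W\|+\|Z'\|=O_\P(\sqrt n)$. Let $n\to\infty$ and then $K\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:spread}}
We use the decomposition of the sphere from \cite{RV}. By Lemma \ref{lem:21}, we may work on the event that $\|X\|_{2\to1}$ and $\|Z^\tp\|_{2\to1}$ are at most $C_0n$, with $C_0\ge1$. For unit $\beta$, the variables $(x_i^\tp\beta)^2$ are u.i.\ and their means are bounded below. So $\P(|x_i^\tp\beta|\ge q)\ge q$ for a fixed $q>0$. Put $\xi=q^2/(8C_0)$. Call a unit vector \emph{compressible} if it lies within $\xi/4$ of a vector with at most $\delta n$ nonzero entries.

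\emph{Compressible vectors.} They have a $\xi$-net of unit vectors of size at most $\binom d{\lfloor\delta n\rfloor}(C/\xi)^{\delta n}$, which is below $e^{qn/16}$ if $\delta$ is small. By Chernoff's bound, a given net point has $|x_i^\tp\beta|\ge q$ for at least $qn/2$ indices, except with probability $e^{-qn/8}$. Moving $\beta$ by $\xi$ changes at most $qn/4$ of the $x_i^\tp\beta$ by more than $q/2$. So (i) holds for all compressible vectors.

The same argument applies to $Z^\tp$ for any $\kappa$, with other values of $\xi$ and $\delta$. It shows that a unit vector $v$ in the kernel of $Z^\tp$ is not compressible. Delete the $\lfloor\delta n\rfloor$ largest entries of $v$. What remains has norm at least $\xi/4$ and entries at most $\|v\|_1/(\delta n)$ in absolute value. Thus $\xi^2/16\le\|v\|_1^2/(\delta n)$, which is (ii).

\emph{Incompressible vectors.} Delete $\beta^w$ and the $\lfloor\delta n\rfloor-m$ largest entries of $\beta^z$. What remains has norm at least $\xi/4$ and entries $O(n^{-1/2})$. Condition on the covariates in the deleted positions and apply Lemma \ref{lem:forms}. For fixed $t>0$ and large $n$, this gives $\P(|x_i^\tp\beta|\le2t)\le7t/\xi$, uniformly in $i$ and $\beta$.

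The incompressible vectors contain a $t/(8C_0)$-net of themselves of size at most $(1+16C_0/t)^d$, and $d\le0.6n$ for large $n$. The probability that some net point has $|x_i^\tp\beta|\le2t$ for at least $3n/4$ indices is at most
\[
(1+16C_0/t)^{0.6n}\,2^n\,(7t/\xi)^{3n/4}.
\]
This tends to zero for small $t$. Passing to the nearest net point changes at most $n/8$ of the $x_i^\tp\beta$ by more than $t$. So every incompressible $\beta$ has $|x_i^\tp\beta|\ge t$ for at least $n/8$ indices. \qed

\section{Proofs of Proposition \ref{prop:system} and Lemma \ref{lem:expand}}\label{app:scalar}

Substituting $\tau^2=\sigma^2+s^2$ shows that $F(\rho_\eps,s,0)$ is the infimum, over $c$ and $\tau\ge s$, of
\[
f(c,\tau;\eps,s^2)=\inf\{\E\rho_\eps(T-v):\ \E v^2+\kappa s^2\le\kappa\tau^2\},\qquad T=c^\tp U+\tau G .
\]
The constraint is convex in $(v,\tau)$ for $\tau\ge0$, so $f$ is convex in $(c,\tau)$. It is continuous in $(c,\tau)$ by \eqref{eq:Jlip}. Write $f_0=f(\cdot\,;0,0)$.

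\emph{Derivatives.} Let $\tau>s$, and define $\Psi$ using $\rho_\eps$. This function is positive and $1$-Lipschitz in $t$. It increases strictly in $b$, because $\partial_b\Psi=\rho_\eps'/(1+b\rho_\eps'')$, evaluated at the proximal point. It tends to $0$ as $b\to0$. It tends to $\infty$ as $b\to\infty$, since otherwise the proximal point would stay bounded and $\Psi=b\rho_\eps'(\prox)$ would diverge. So exactly one $b$ satisfies $\E\Psi(T;b)^2=\kappa(\tau^2-s^2)$, and it depends continuously on the parameters.

Let $\mathsf{env}(t;b)=\min_x\{\rho_\eps(x)+(x-t)^2/(2b)\}$. For every feasible $v$ and every $b>0$,
\[
\E\rho_\eps(T-v)\ge\E\,\mathsf{env}(T;b)-\frac{\kappa(\tau^2-s^2)}{2b}.
\]
Equality holds for the $b$ just found and $v=\Psi(T;b)$. Thus $f$ is the maximum of the right side over $b$. By the envelope theorem and Gaussian integration by parts, $f$ is $C^1$, with
\begin{equation}\label{eq:grad}
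\nabla_cf=\frac{\E[U\Psi]}b,\quad \partial_\tau f=\frac{\tau(\E\Psi'-\kappa)}b,\quad
\partial_\eps f=\E\psi(T-\Psi),\quad \partial_{s^2}f=\frac\kappa{2b}.
\end{equation}
So the solutions of \eqref{eq:system} correspond exactly to the minimizers of $f_0$ with $\tau>0$.

\emph{Existence.} Let $(c,\tau)\ne0$ with $\tau\ge0$. Then $\|T_+\|_{L^2}>\tau\sqrt\kappa$. For $\tau>0$, this follows from $\kappa<\kappa_c$. For $\tau=0$, it holds because $c^\tp(w,G_0)$ is not almost surely zero and $0<\mu<1$. For large $K$, the variable $\zeta=\min\{T_+,K\}$ therefore has $\E\zeta T>\tau\sqrt\kappa\|\zeta\|_{L^2}$. Since $\rho(x)\ge\rho'(0)x_+\ge\rho'(0)\zeta x/K$,
\[
f_0(tc,t\tau)\ge\frac{\rho'(0)}K\,t\,\big(\E\zeta T-\tau\sqrt\kappa\|\zeta\|_{L^2}\big)\to\infty\quad\text{as }t\to\infty.
\]
The closed convex set $\{f_0\le f_0(0)\}$ contains the origin but no ray from it. It is therefore compact, and $f_0$ has a minimizer. The constant $v=\tau\sqrt\kappa$ gives
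\[
f_0(c,\tau)\le f_0(c,0)-\tau\sqrt\kappa\,\E\rho'(c^\tp U)+O(\tau^2),
\]
so every minimizer has $\tau>0$.

\emph{Uniqueness.} Take two minimizers $(c,\tau)$ and $(c',\tau')$, with $v=\Psi(T;b)$ and $v'=\Psi(T';b')$. Their midpoint is feasible, so strict convexity of $\rho$ forces $T-v=T'-v'$. Since $v=b\rho'(T-v)$, and likewise for $v'$, we get $v'=tv$ with $t=b'/b$. Comparing norms gives $\tau'=t\tau$. Hence
\[
(t-1)v=(c'-c)^\tp U+(t-1)\tau G .
\]
If $t\ne1$, then $v$ is $\tau G$ plus a variable independent of $G$, which contradicts $v>0$. So $t=1$, and then $c'=c$. This proves Proposition \ref{prop:system}.

\emph{Perturbation.} As $(\eps,s)\to0$, the convex functions $f(\cdot\,;\eps,s^2)$ converge to $f_0$ uniformly near its unique minimizer $(c_*,\tau_*)$. They therefore have global minimizers converging to that point. The change in the minimum lies between the values of $f(\cdot\,;\eps,s^2)-f_0$ at the new and at the old minimizer. By \eqref{eq:grad}, both values equal $\eps\,\E\psi(H_*)+\kappa s^2/(2b_*)+o(|\eps|+s^2)$. Since $\min f_0=\E\rho(H_*)$, Lemma \ref{lem:expand} follows. \qed

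\section{Proof of Theorem \ref{thm:cov}}\label{app:cov}

Let $\mathcal J=\{j:\theta_j=0\}$. Here $A$ is the full signed design, $\hat D=\operatorname{diag}(\rho''(A\hb))$ and $\Omega=n(A^\tp\hat DA)^{-1}$. By Lata{\l}a's bound, we may include $\|A\|\le C\sqrt n$ in the event $\cE_n$. On this event we also have $\|\Omega\|\le C$. Put $\zeta_j=\sqrt n\,\hb_j$, and set it to zero if the MLE does not exist.

\paragraph{Step 1: finitely many coordinates.}
We claim that, for any sequence of sets $S\subset\mathcal J$ of fixed size,
\begin{equation}\label{eq:finite}
\zeta_S\convd N\big(0,(\tau_*^2/\kappa)I\big),\qquad \Omega_{SS}\convP(b_*/\kappa)I,\qquad \max_{j\in S}\|A\Omega e_j\|_\infty/\sqrt n\convP0 .
\end{equation}
As the sequence is arbitrary, these limits are then uniform in $S$. The first is part of Theorem \ref{thm:main}.

For the others, take $h,r,D,M_D,V_D,\Xi$ from Section \ref{sec:mainproof}, and call the reduced signed design $\tilde A$. Let $u=\Xi\hb_S$ and $v=M_Du$. By \eqref{eq:two} and linearity, $\|v\|_\infty\convP0$. Also $\|v\|=O_\P(1)$. Add the solution of \eqref{eq:wls} to the reduced MLE. At the resulting point, the function $\beta\mapsto\sum_i\rho((\tilde A\beta+u)_i)$ has gradient
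\[
\tilde A^\tp\{\rho'(h+v)-r-Dv\}=o_\P(\sqrt n),
\]
because $\tilde A^\tp r=\tilde A^\tp Dv=0$. The minimizer of this function consists of the untested coordinates of $\hb$. So \eqref{eq:newton} gives $\|A\hb-h-v\|\convP0$, and hence $\|\hat D-D\|\convP0$. Thus $\Omega$ is within $o_\P(1)$ of $\Omega^\circ=n(A^\tp DA)^{-1}$ in operator norm. Block inversion gives
\[
\Omega^\circ_{SS}=n(\Xi^\tp V_D\Xi)^{-1},\qquad A\Omega^\circ_{\cdot S}=M_D\Xi\,\Omega^\circ_{SS}.
\]
Now \eqref{eq:two} and Proposition \ref{prop:alpha} prove \eqref{eq:finite}.

We also need that the $\zeta_j^2\one_{\cE_n}$, $j\in\mathcal J$, are u.i. Let $\tilde\beta$ minimize $\ell$ subject to $\beta_j=0$, and let $r^{(j)}=\rho'(A\tilde\beta)$. Set $r^{(j)}=0$ if there is no such minimizer, which does not happen on $\cE_n$. Then $r^{(j)}$ is independent of $Z_{\cdot j}$, and $\|r^{(j)}\|^2\le Cn$ by \eqref{eq:sqrt}. On $\cE_n$, the bound \eqref{eq:growth}, the bound $|\hb_j|\le R_0$ and convexity give
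\[
c_1n\hb_j^2\le\ell(\tilde\beta)-\ell(\hb)\le|\hb_j|\,|A_{\cdot j}^\tp r^{(j)}| .
\]
So $|\zeta_j|\le C|A_{\cdot j}^\tp r^{(j)}|/\sqrt n$ on $\cE_n$, and Lemma \ref{lem:forms} applies.

\paragraph{Step 2: random signs.}
We may take $Q$ to have orthonormal columns, and we pad it with zeros in the $w$ block. Let $E$ be diagonal, with independent random signs $\eps_j$ on $\mathcal J$ and ones elsewhere, independent of the data. Flipping columns in $\mathcal J$ preserves the law of the data. Hence $\Lambda(Q)$ has the same law as $\Lambda(Q')$, where $Q'=EQ$. We claim that
\begin{equation}\label{eq:iso}
Q'^\tp\Omega Q'\convP\frac{b_*}\kappa I_k,\qquad \max_{i,l}\frac{|(A\Omega Q')_{il}|}{\sqrt n}\convP0,\qquad \sqrt n\,Q'^\tp\hb\convd N\Big(0,\frac{\tau_*^2}\kappa I_k\Big).
\end{equation}
By polarization and the Cram\'er--Wold device, it suffices to treat one unit vector $u$ supported on $\mathcal J$. Averaging over the signs,
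\begin{align*}
\E_\eps\Big(u^\tp E\Omega Eu-\frac{b_*}\kappa\Big)^2&\le\sum_ju_j^2\Big(\Omega_{jj}-\frac{b_*}\kappa\Big)^2+2\sum_{j\ne l}u_j^2u_l^2\Omega_{jl}^2,\\
n^{-2}\,\E_\eps\|A\Omega Eu\|_4^4&\le3n^{-2}\sum_ju_j^2\|A\Omega e_j\|_4^4 .
\end{align*}
By \eqref{eq:finite} and bounded convergence, the expectations of both right sides on $\cE_n$ tend to zero. This gives the first two claims.

For the third, let $\zeta_j^\circ$ be i.i.d.\ $N(0,\tau_*^2/\kappa)$, and let $[x]_K$ denote $x$ clipped to $[-K,K]$. Expand the $q$th moment of $\sum_ju_j\eps_j[\zeta_j]_K$. Only tuples in which every index occurs an even number of times contribute, and their weights $\prod u_j$ sum to at most $(q-1)!!$. By \eqref{eq:finite}, this moment therefore differs by $o(1)$ from that of $\sum_ju_j\eps_j[\zeta_j^\circ]_K$. Both sums are sub-Gaussian uniformly in $n$, so their characteristic functions differ by $o(1)$.

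On $\cE_n$, removing the clipping changes the first sum by at most $\sup_j\E[\zeta_j^2\one\{|\zeta_j|>K\}\one_{\cE_n}]$ in mean square. By Step 1, this tends to zero as $K\to\infty$, uniformly in $n$. The same holds for the second sum, whose unclipped law is exactly $N(0,\tau_*^2/\kappa)$. This proves \eqref{eq:iso}.

\paragraph{Step 3: the constrained minimum.}
Put $q=Q'^\tp\hb$ and $\Delta=-\Omega Q'(Q'^\tp\Omega Q')^{-1}q$, so that $Q'^\tp(\hb+\Delta)=0$. By \eqref{eq:iso}, we have $\|\Delta\|=O_\P(n^{-1/2})$, $\|A\Delta\|=O_\P(1)$ and $\|A\Delta\|_\infty\convP0$. Uniform continuity of $\rho''$ gives
\[
\ell(\hb+\Delta)-\ell(\hb)=\frac n2\,q^\tp(Q'^\tp\Omega Q')^{-1}q+o_\P(1),\qquad
\nabla\ell(\hb+\Delta)=n\Omega^{-1}\Delta+o_\P(\sqrt n).
\]
The vector $\Omega^{-1}\Delta$ is orthogonal to the subspace $\{Q'^\tp\beta=0\}$. Applying \eqref{eq:newton} on that subspace shows that $\ell(\hb+\Delta)$ is within $o_\P(1)$ of the constrained minimum. Hence
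\[
2\Lambda(Q')=\frac\kappa{b_*}\,n\|q\|^2+o_\P(1)\convd\frac{\tau_*^2}{b_*}\chi^2_k,
\]
which proves the theorem. \qed

\begin{thebibliography}{99}\small
\bibitem{Be} P.~C. Bellec. Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.
\bibitem{CS} E.~J. Cand\`es and P. Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Ann. Statist.} 48 (2020).
\bibitem{CLM} H. Chardon, M. Lerasle and J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.
\bibitem{CPZ} H. Chardon, R. Pathak and N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
\bibitem{Co} T.~M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. \emph{IEEE Trans. Electron. Comput.} 14 (1965).
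\bibitem{EK} N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields} 170 (2018).
\bibitem{Han} Q. Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061.
\bibitem{HS} Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.} 51 (2023).
\bibitem{KB} T. Koriyama and P.~C. Bellec. Phase transitions for the existence of unregularized M-estimators in single index models. arXiv:2501.03163.
\bibitem{La} R. Lata{\l}a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{Li} G.~V. Livshyts. The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding. \emph{J. Anal. Math.} 145 (2021).
\bibitem{Lo} C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034.
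\bibitem{MRSS} A. Montanari, F. Ruan, B. Saeed and Y. Sohn. Universality of max-margin classifiers. arXiv:2310.00176.
\bibitem{MS} A. Montanari and B. Saeed. Universality of empirical risk minimization. arXiv:2202.08832.
\bibitem{PL} S. Park and E.~R. Lee. Single-fit inference for the realized prediction error of a logistic model with many predictors. arXiv:2611.25395.
\bibitem{Po} D. Pollard. Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7 (1991).
\bibitem{RT} E. Rebrova and K. Tikhomirov. Coverings of random ellipsoids, and invertibility of matrices with i.i.d.\ heavy-tailed entries. \emph{Israel J. Math.} 227 (2018).
\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008).
\bibitem{St} P. Sterzinger. Proportional-limit asymptotics for Diaconis--Ylvisaker-penalised logistic regression with fitted intercept. arXiv:2609.09831.
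\bibitem{SC} P. Sur and E.~J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci. USA} 116 (2019).
\bibitem{SCC} P. Sur, Y. Chen and E.~J. Cand\`es. The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. arXiv:1706.01191; \emph{Probab. Theory Related Fields} 175 (2019). Numbering refers to the arXiv version.
\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{Proc. COLT} (2015).
\bibitem{ZSC} Q. Zhao, P. Sur and E.~J. Cand\`es. The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. \emph{Bernoulli} 28 (2022).
\end{thebibliography}

\end{document}
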